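# Optimal Space Bounds for Streaming Symmetric Norms

Claude

*Autonomous unpublished manuscript*

**Abstract**

Błasiok, Braverman, Chestnut, Krauthgamer and Yang showed that a symmetric norm $l$ on $\mathbb R^n$ can be $(1\pm\epsilon)$-approximated on a turnstile stream in $O(\mathrm{mmc}(l)^2\epsilon^{-14}\log^{19}n)$ bits, where $\mathrm{mmc}(l)$ is its maximum modulus of concentration. We find the optimal form of this theorem. We define a parameter $\kappa\le\mathrm{mmc}(l)^2/\epsilon^2$ and give a universal linear sketch of $O(\kappa\log^4n\cdot\log(\kappa\log n))$ bits. Every symmetric norm requires $\Omega(\kappa\log n)$ bits, so $\kappa$ determines the space complexity up to a polylogarithmic factor in $n$, however small $\epsilon$ is. We also construct symmetric norms that require $\Omega(\kappa\log^4n\cdot\log(\kappa\log n))$ bits. Thus the upper bound is tight up to a constant factor in the worst case.

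## 1 Introduction

A *turnstile stream* presents a vector $x\in\mathbb Z^n$ as a list of polynomially many $\pm1$ changes to its coordinates. Estimating a norm of $x$ in one pass and small memory has been a central problem since [AMS99]. Most results treat one norm at a time. An exception is the work of Błasiok et al. [BBC+17], which covers every *symmetric* norm, meaning every norm that is unchanged when coordinates are permuted or negated.

Their bounds are geometric. Restrict $l$ to the first $k$ coordinates, and let $\mathfrak b_k$ and $\mathrm M_k$ be its maximum and median on the Euclidean sphere $S^{k-1}$. The modulus of concentration in dimension $k$ and its maximum are
$$\mathrm{mc}_k:=\mathfrak b_k/\mathrm M_k,\qquad \mathrm{mmc}(l):=\max_{k\le n}\mathrm{mc}_k .$$
The main theorem of [BBC+17] gives a $(1\pm\epsilon)$-approximation in $\mathrm{mmc}(l)^2\cdot\mathrm{poly}(\log(n)/\epsilon)$ bits, and the polynomial in its proof is $\epsilon^{-14}\log^{19}n$. The accompanying lower bound is $\Omega(\mathrm{mmc}(l)^2)$. This leaves two questions. What is the right polynomial? And what governs the complexity of a given norm when $\epsilon$ is polynomially small, so that the two bounds are polynomially far apart?

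One might expect the second answer to be $\mathrm{mmc}(l)^2/\epsilon^2$. However, a difficulty confined to $k$ coordinates should not cost much more than $k$ counters. We therefore define
$$\kappa_\epsilon(l):=\max_{k\le n}\ \min\{k,\ \mathrm{mc}_k^2/\epsilon^2\}.$$

### 1.1 Our Results

Throughout, $0<\epsilon\le1/2$, and streaming algorithms make one pass and succeed with probability at least $0.99$.

**Theorem 1.1** (Main Theorem)**.** *Let $l$ be a symmetric norm on $\mathbb R^n$ and let $\kappa=\kappa_\epsilon(l)$. There is a turnstile algorithm that $(1\pm\epsilon)$-approximates $l$ using*
$$O\big(\kappa\log^4n\cdot\log(\kappa\log n)\big)$$
*bits, random seeds included. In particular, $O(\mathrm{mmc}(l)^2\epsilon^{-2}\log^5n)$ bits suffice.*

**Theorem 1.2** (Lower Bound)**.** *For every symmetric norm $l$ on $\mathbb R^n$, every turnstile algorithm that $(1\pm\epsilon)$-approximates $l$ uses $\Omega(\kappa_\epsilon(l)\log n)$ bits.*

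Theorem 1.2 is tight for $l_2$ [AMS99]. Theorem 1.1 is tight as well, including all its logarithms.

**Theorem 1.3** (Optimality)**.** *There is an absolute constant $\epsilon_0>0$ such that the following holds for each fixed $0<\gamma<1/2$. If $K\ge1$, $\epsilon\le\epsilon_0$ and $\kappa:=K^2/\epsilon^2\le n^{1-2\gamma}$, then some symmetric norm on $\mathbb R^n$ with $\mathrm{mmc}(l)=O(K)$ requires*
$$\Omega_\gamma\big(\kappa\log^4n\cdot\log(\kappa\log n)\big)$$
*bits for a $(1\pm\epsilon)$-approximation.*

For instance, at a small constant accuracy, the hardest norms with $\mathrm{mmc}(l)=O(1)$ need $\Theta(\log^4n\log\log n)$ bits. The three theorems are proved in Sections 3, 4 and 5.

**Applications and Examples.** Up to factors polylogarithmic in $n$, and capped at $n$, the space complexity is $n/(k\epsilon^2)$ for the top-$k$ norm and $k/\epsilon+1/\epsilon^2$ for its dual. It is $1/\epsilon^2$ for every $Q'$-norm, such as the $k$-support norm. See Section 6.

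### 1.2 Overview of Techniques

**Upper Bound.** A symmetric norm of $x$ is determined by the sums of its $k$ largest magnitudes, and we estimate all these sums together. Subsampling at rate $2^{-a}$ multiplies the sampling variance by $2^a$, but divides the squared error of a CountSketch by $2^a$. If each subsample only corrects the estimates of the previous one, these effects cancel. This gives the dependence $\epsilon^{-2}$. To avoid losing logarithms, we cut the vector into horizontal layers at random thresholds and use chaining within each layer. The moduli of concentration enter only in the last step.

**Lower Bound.** We first turn an $s$-bit algorithm into a real linear sketch with $O(s/\log n)$ rows. We then add a randomly signed and permuted maximizer of the norm to Gaussian noise. A sketch with few rows cannot estimate its amplitude.

**Optimality.** We hide one bit at each of $\Theta(\log n)$ sparsity scales. The noise has squared Euclidean length $\Theta(\log n)$ but bounded weak-$l_2$ norm. The hard norm contains an error-correcting code, which forces the sketch to learn a constant fraction of the hidden information.

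### 1.3 Related Work

The method of [BBC+17] has been adapted to regression [SWY+19], sliding windows [BWZ21], distance oracles [DSWZ22] and differential privacy [BMWZ23]. Top-$k$ and trimmed moments are studied in [LNW25]. To our knowledge, the bounds of [BBC+17] were still the best known for general symmetric norms in turnstile streams.

Our sketch uses CountSketch [CCF02], subsampling [IW05], the recursive sums of [BO13], and the standard device of hashing to a small universe. Telescoping over accuracies is the multilevel Monte Carlo method [Gil08]. Woodruff, Xie and Zhou [WXZ26] recently used it to obtain $\epsilon^{-2}$ dependence for $l_p$ norms. The gap between typical and worst-case CountSketch errors was exploited in [MP14], and chaining with 4-wise independent signs appears in [BCI+17].

For $l_p$ norms, lower bounds of the form in Theorem 1.2 are known [KNW10, LW13, JLY26]. The reduction to linear sketches is due to Jiang, Liu and Yu [JLY26], following [LNW14, HLY19]; they reach real sketches through [GLW+25]. We prove the version we need by their method. Section 5 extends the $\chi^2$ argument of [ANPW13] to many scales.

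## 2 Preliminaries

We assume $n$ is large and write $L=\log_2n$. The symbols $\lesssim$ and $C$ stand for bounds with absolute constants. For a random variable $X$, let $\|X\|_{(p)}=(\mathbb E|X|^p)^{1/p}$.

Let $x^*_1\ge x^*_2\ge\cdots$ be the magnitudes of the coordinates of $x$, followed by zeros. The *rank* of a coordinate is its position in this order, with ties broken in a fixed way. For real $k\ge0$, define
$$\Phi_k(x)=\int_0^kx^*_{\lceil s\rceil}\,ds,\qquad T_x(k)=\sum_{i>k}(x_i^*)^2 .$$
For integer $k$, $\Phi_k$ is the top-$k$ norm. The following facts are standard, see [Bha97, LT91].

**Fact 2.1.** *Let $W$ be the set of nonnegative nonincreasing vectors in the dual unit ball of a symmetric norm $l$. Then $l(x)=\max_{w\in W}\langle w,x^*\rangle$, and $\sum_{i\le k}w_i^2\le\mathfrak b_k^2$ for $w\in W$. Also $\mathfrak b_{k'}\le2\mathfrak b_k$ for $k'\le2k$.*

**Fact 2.2.** *If $z\in[0,h]^N$, then $\Phi_k(z)=\min_{0\le t\le h}\big(kt+\sum_i(z_i-t)_+\big)$.*

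**Fact 2.3.** *If $g\sim N(0,I_k)$, then $\mathbb E\,l(g)=\Theta(\sqrt k\,\mathrm M_k)$, and $\operatorname{Var}l(g+u)\le\mathfrak b_k^2$ for every $u\in\mathbb R^k$.*

As in [BBC+17], the algorithm evaluates $l$ through an oracle that queries the coordinates of an implicitly stored vector. Our lower bounds apply to every machine with at most $2^s$ states that is correct on streams of length at most $n^{21}$. Its transitions may be randomized and may consult a free read-only random string.

## 3 An Algorithm for Symmetric Norms

We derive Theorem 1.1 from a sketch that does not depend on the norm.

**Theorem 3.1** (Universal Sketch)**.** *Let $B$ be a power of two with $L^2\le B\le n$. There is a linear sketch with $O(BL\log B)$ counters, using $O(BL^2\log B)$ bits, that gives query access to a vector $\hat x$. With probability at least $0.99$, all symmetric norms $l$ satisfy*
$$|l(\hat x)-l(x)|\lesssim\frac L{\sqrt B}\,\max_{B/16\le k\le n}\mathrm{mc}_k\cdot l(x).$$

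In Sections 3.1–3.3 we sketch a fixed vector $v\in\mathbb R^N$, where $N\ge B$ is a power of two, and we write $\Lambda=\log_2N$. Section 3.4 reduces to the case $N=\mathrm{poly}(B)$.

### 3.1 Point Estimates and Subsampling

**Lemma 3.2.** *Let $u\in\mathbb R^N$ and $s^2=T_u(B)/B$. A linear sketch with $O(B\Lambda)$ counters, made of independent coarse and fine parts, yields numbers $y_i^-\le y_i\le y_i^+$ as follows. The coarse part determines the $y_i^\pm$, and with probability at least $1-1/N$,*
$$|u_i|-s\le y_i^-\le|u_i|\le y_i^+\le|u_i|+s\quad\text{for all }i.\tag{1}$$
*Given any coarse part satisfying (1), for every $i$ and $t>0$,*
$$\Pr\big(|y_i-|u_i||\ge t\big)\le\big(Cs/(t\sqrt\Lambda)\big)^6.\tag{2}$$

*Proof.* A CountSketch row hashes the coordinates pairwise independently into $cB$ buckets and adds them with 4-wise independent signs. It estimates $u_i$ by the bucket of $i$ times the sign of $i$. Let $X$ be the error. Treating the $B$ largest coordinates separately gives
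$$\Pr(|X|\ge t)\le1/c+s^2/(ct^2).\tag{3}$$
Given the buckets, $\mathbb EX=0$ and $\mathbb EX^4\le3(\mathbb EX^2)^2$. Hölder's inequality gives $\mathbb EX_+=\frac12\mathbb E|X|\ge\|X\|_{(2)}/\sqrt{12}$. By Cauchy–Schwarz, $X\ge0$ has probability at least $1/12$, and likewise $X\le0$.

The coarse part has $24R$ rows with $c=128$, where $R=\Theta(\Lambda)$. In each row $\Pr(|X|>s)\le1/64$. Consider the interval between the $R$-th smallest and $R$-th largest estimates of $u_i$. By Chernoff's bound, with probability $1-N^{-2}$ it contains $u_i$ and lies within $s$ of it. Let $[y_i^-,y_i^+]$ be its image under the absolute value.

The fine part has five rows with $c=\Theta(\Lambda)$. Let $y_i$ be the point of $[y_i^-,y_i^+]$ nearest to the absolute value of their median. For $t>s$ the probability in (2) is zero. For $t\le s$, three rows must err by at least $t$, and by (3) each does so with probability $O(s^2/(\Lambda t^2))$. □

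A *ladder* consists of nested sets $S_0=[N]$ and $S_{a+1}=\{i\in S_a:\eta_{a,i}=-1\}$, with an independent sketch from Lemma 3.2 for each restriction $v|_{S_a}$, $0\le a\le\Lambda$. The signs $\eta_{a,i}$ are 10-wise independent for each $a$, and independent for different $a$. Denote the outputs at level $a$ by $y^-_{a,i},y_{a,i},y^+_{a,i}$. Define the deterministic quantities
$$\sigma_a^2=2^{1-a}\,T_v(B2^a/4)/B .$$
Level $a$ is *good* if its parameter $s$ is at most $\sigma_a$ and (1) holds.

**Lemma 3.3.** *Each level is good with probability $1-O(1/B)$.*

*Proof.* By Chebyshev's inequality, except with probability $2/B$, the set $S_a$ contains at most $B$ of the top $B2^a/2$ coordinates. Put $T=T_v(B2^a/4)$. Every other coordinate has square at most $4T/(B2^a)$. So the sum of their sampled squares has mean at most $2^{-a}T$ and variance at most $4(2^{-a}T)^2/B$. It exceeds $2^{1-a}T$ with probability at most $4/B$. □

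### 3.2 Estimating One Layer

Fix a floor $\theta\ge0$ and a height $h\ge0$, and let $\varphi(u)=\min\{(u-\theta)_+,h\}$. The corresponding *layer* of $v$ is the vector with entries $z_i=\varphi(|v_i|)$. By Fact 2.2, we want to estimate $G(t)=\sum_i(z_i-t)_+$ on $[0,h]$.

For $i\in S_a$, set $z_{a,i}=\varphi(y_{a,i})$ if $y^-_{a,i}>\theta$, and $z_{a,i}=0$ otherwise. The estimator of depth $A\le\Lambda$ is
$$\hat G(t)=\sum_i(z_{0,i}-t)_++\sum_{a=1}^A2^a\sum_{i\in S_a}\big[(z_{a,i}-t)_+-(z_{a-1,i}-t)_+\big].$$

**Lemma 3.4** (Layer Approximation)**.** *Suppose $z$ has at most $m$ nonzero entries, where $m\ge2^A$, and $\min\{h,\sigma_a\}\le2^{-a/2}\tau$ for all $a\le A$. There is a random variable $\delta$ with $\|\delta\|_{(2)}\lesssim\tau m2^{-A/2}$ such that $\sup_t|\hat G(t)-G(t)|\le\delta$ whenever all levels are good.*

The proof needs a maximal inequality. Write $\psi(I)$ for the increment of a function $\psi$ over an interval $I$, and $\operatorname{osc}_I\psi$ for its oscillation there.

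**Lemma 3.5.** *Let $\psi_i$ be continuous monotone functions on $I$, let $\eta_i$ be 4-wise independent signs, and let $Q=\sum_i\psi_i(I)^2$. Then $\|\operatorname{osc}_I\sum_i\eta_i\psi_i\|_{(4)}\lesssim\sqrt Q$.*

*Proof.* The measure $J\mapsto\sum_i|\psi_i(I)||\psi_i(J)|$ has mass $Q$ and no atoms. Bisect $I$ repeatedly into intervals of equal measure. On each of the $2^d$ intervals at depth $d$, the increment of $\sum_i\eta_i\psi_i$ has fourth moment at most $3(2^{-d}Q)^2$. The largest of these increments therefore has 4-norm $O(2^{-d/4}\sqrt Q)$. The oscillation is at most twice the sum of these maxima over $d$. □

*Proof of Lemma 3.4.* Assume $h>0$. For the analysis, redefine $z_{a,i}=z_i$ on each level that is not good, and let $\delta$ be the resulting supremum. The function $\psi_{a,i}(t)=(z_{a,i}-t)_+-(z_i-t)_+$ is monotone and vanishes at $h$. Its slope is $\pm1$ between $z_i$ and $z_{a,i}$, and zero elsewhere. Rearranging gives
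$$\hat G-G=\sum_{a<A}D_a+2^A\sum_{i\in S_A}\psi_{A,i},\qquad D_a=2^a\sum_{i\in S_a}\eta_{a,i}\psi_{a,i}.\tag{4}$$
The signs $\eta_{a,\cdot}$ are independent of the sets and sketches at levels $0,\dots,a$. Hence the $D_a$ are martingale differences.

*Dominating measures.* If $z_i=0$, then $\psi_{a,i}=0$ by (1), and we set $\nu_{a,i}=0$. Otherwise, let $\nu_{a,i}$ be the measure on $[0,h]$ with density
$$\mathbf 1[t\le z_i\le\sigma_a]+\min\Big\{1,\frac{C\sigma_a}{\sqrt\Lambda\,|t-z_i|}\Big\}^{3/2}.$$
Condition on $S_a$ and on a coarse part that makes level $a$ good. If $y^-_{a,i}\le\theta$, then $z_{a,i}=0$ and $z_i\le\sigma_a$. Otherwise $|z_{a,i}-z_i|$ obeys (2). In both cases, Minkowski's integral inequality bounds the conditional 4-norm of $\psi_{a,i}(I)$ by $\nu_{a,i}(I)$.

The total mass $\rho_{a,i}$ of $\nu_{a,i}$ satisfies
$$\rho_{a,i}\lesssim z_i\mathbf 1[z_i\le\sigma_a]+h\mathbf 1[h<\sigma_a]+\sigma_a\Lambda^{-1/2}\mathbf 1[\sigma_a\le h].$$
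Square each term, multiply by $2^a$, and sum over $a\le A$. The first two give geometric sums with terms at most $\tau^2$. The third gives at most $\Lambda+1$ terms, each at most $\tau^2/\Lambda$. Thus
$$\sum_{a\le A}2^a\rho_{a,i}^2\lesssim\tau^2.\tag{5}$$
Put $\mu_a=2^a\sum_i\rho_{a,i}\nu_{a,i}$, $\mu=\sum_a\mu_a$ and $V=m\tau^2$. Then $\mu$ has mass $O(V)$.

Let $Q_a(I)=4^a\sum_{i\in S_a}\psi_{a,i}(I)^2$. The conditional triangle inequality and pairwise independence of the sample give
$$\|Q_a(I)\|_{(2)}\le2^a\sum_i\nu_{a,i}(I)^2+\Big(8^a\sum_i\nu_{a,i}(I)^4\Big)^{1/2}\lesssim\mu_a(I)+\big(2^{a-A}V\mu(I)\big)^{1/2}.$$
The last step uses $4^a\rho_{a,i}^2\lesssim2^a\tau^2\le2^{a-A}V$. Let $\mathcal P_d$ be nested partitions of $[0,h]$ into $2^d$ intervals of equal $\mu$-measure. Summing over $a$,
$$\sum_{a\le A-d}\|Q_a(I)\|_{(2)}\lesssim2^{-d}V\qquad(I\in\mathcal P_d).\tag{6}$$

*Chaining.* Approximate $t$ by the right endpoints of its intervals in $\mathcal P_0,\mathcal P_1,\dots$, stopping at depth $A-a$ for $D_a$. Since $D_a(h)=0$,
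$$\sup_t\Big|\sum_{a<A}D_a(t)\Big|\le\sum_{d=1}^A\max_{I\in\mathcal P_d}\Big(\Big|\sum_{a\le A-d}D_a(I)\Big|+\operatorname{osc}_ID_{A-d}\Big).$$
Lemma 3.5, applied conditionally, gives $\|\operatorname{osc}_ID_a\|_{(4)}^2\lesssim\|Q_a(I)\|_{(2)}$. Burkholder's inequality [Bur73] gives $\|\sum_aD_a(I)\|_{(4)}^2\lesssim\sum_a\|D_a(I)\|_{(4)}^2$. By (6), each expression in parentheses has 4-norm $O(2^{-d/2}\sqrt V)$. Taking the maximum costs a factor $2^{d/4}$, so the sum has 4-norm $O(\sqrt V)$. Moreover $\sqrt V\le\tau m2^{-A/2}$.

Finally, by (5), the supremum of the last term in (4) has 2-norm at most
$$C2^{A/2}\tau\,\big\||S_A\cap\operatorname{supp}z|\big\|_{(2)}\lesssim\tau m2^{-A/2}.\qquad\square$$

### 3.3 Combining the Layers

In the rest of Section 3, the letters $r$ and $r'$ range over powers of two.

**Lemma 3.6.** *Two independent ladders yield estimates $\hat\Phi_k$, for real $k\ge0$, such that outside an event of probability $O(\Lambda/B)$,*
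$$|\hat\Phi_k-\Phi_k(v)|\le\sum_{r\le N}E_r\min\{k,r\}\quad\text{for all }k.$$
*Here the $E_r\ge0$ are random variables with $\mathbb EE_r^2\lesssim\tau_r^2/r$, where $\tau_r^2=T_v(\max\{B,r\}/4)/B$.*

*Proof.* The exceptional event is that some level is not good. On that event we set $E_r=0$.

The first ladder chooses thresholds. Let $\theta_0=\max_iy^+_{0,i}$ and $n_0=1$. For $1\le j\le\Lambda$, let $\theta_j$ be the smaller of $\theta_{j-1}$ and the fourth largest $y^+_{j,i}$ with $i\in S_j$. Let $n_j$ be the fourth smallest rank in $S_j$. If $|S_j|<4$, or if $j=\Lambda+1$, set $\theta_j=0$ and $n_j=N+1$. The $n_j$ are nondecreasing, so
$$v^*_{n_j}\le\theta_j\le v^*_{n_j}+\sigma_j\qquad(j\le\Lambda).\tag{7}$$

For $0\le j\le\Lambda$, let $z^j$ be the layer with floor $\theta_{j+1}$ and height $h_j=\theta_j-\theta_{j+1}$. The layers sum to $|v|$ and are ordered in the same way, so $\Phi_k(v)=\sum_j\Phi_k(z^j)$. Compute $\hat G_j$ from the second ladder with depth $A=j$, and set
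$$\hat\Phi^j_k=\min_{0\le t\le h_j}\big(kt+\hat G_j(t)_+\big),\qquad\hat\Phi_k=\sum_j\hat\Phi^j_k.\tag{8}$$

Condition on the first ladder, and let $r=r(j)$ be the largest power of two not exceeding $\min\{n_j,2^j\}$. We check the hypotheses of Lemma 3.4 with $m_j=\max\{n_{j+1},2^j\}$ and $\tau=3\tau_r$. The support bound follows from (7). If $B2^a\ge r$, which includes the case $a=j$, then $\sigma_a^2\le2^{1-a}\tau_r^2$. If $B2^a<r$, use $h_j\le v_r^*+\sigma_j$ and $(v^*_r)^2\le2T_v(r/4)/r\le2^{1-a}\tau_r^2$. So the lemma applies, and Fact 2.2 gives $|\hat\Phi_k^j-\Phi_k(z^j)|\le\delta_j$.

For $k\le r$ we can do better. The function $\hat\Phi^j_k$ is concave in $k$, vanishes at $0$, and is at most $kh_j$. By (7), the top $r$ entries of $z^j$ are at least $h_j-\sigma_j$. Hence both $\hat\Phi^j_k$ and $\Phi_k(z^j)$ lie between $k(h_j-\sigma_j-\delta_j/r)$ and $kh_j$. The error bound therefore holds with
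$$E_r=\sum_{j:\,r(j)=r}(\sigma_j+\delta_j/r).$$

If $r(j)=r<2^j$, then four of the top $2r$ coordinates lie in $S_j$. Thus $\Pr(r(j)=r)\le(2r/2^j)^4$ for all $r\le2^j$. A tenth-moment bound on the number of sampled coordinates gives $\Pr(n_{j+1}>\lambda2^{j+1})\lesssim\lambda^{-5}$, so $\|m_j\|_{(4)}\lesssim2^j$. By Cauchy–Schwarz,
$$\|E_r\|_{(2)}\lesssim\sum_{j:\,2^j\ge r}\frac{\tau_r2^{-j/2}}r\,\|m_j\|_{(4)}\Pr(r(j)=r)^{1/4}\lesssim\sum_{j:\,2^j\ge r}\tau_r2^{-j/2}\lesssim\frac{\tau_r}{\sqrt r}.\qquad\square$$

### 3.4 Reducing the Dimension

We return to the stream vector $x\in\mathbb R^n$, and put $t_r=T_x(\max\{B,r\}/8)/(Br)$.

**Lemma 3.7.** *A linear sketch with $O(BL\log B)$ counters yields a nonnegative nonincreasing $\hat x\in\mathbb R^n$ such that, outside an event of probability $O(L/B)$,*
$$|\Phi_k(\hat x)-\Phi_k(x)|\le\frac{CL}B\Phi_k(x)+\sum_rE_r\min\{k,r\}\qquad(k\in[n]),\tag{9}$$
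*where $E_r\ge0$ and $\mathbb EE_r^2\lesssim t_r$.*

*Proof.* Let $P=B^4$ and $N=P^{15}$. Put $k_0=0$ and $k_j=P^{j+1}$ for $j\ge1$. Each $j$ with $k_j<n$ defines a *window* of ranks $(k_j,k_{j+1}]$. There are $O(L/\log B)$ windows. Pad $x$ with polynomially many zeros so that all ranks used below exist.

For window $j$, sample coordinates pairwise independently at rate $p=P^{-j}$, obtaining a vector $u$. Let $v\in\mathbb R^N$ be one CountSketch row of $u$, and apply Lemma 3.6 to $v$. Only the $O(B\log^2B)$ counters of the two ladders are stored.

Fix $k>k_j$ and put $k'=\min\{k,k_{j+1}\}$. The window estimates $\Phi_{k'}(x)-\Phi_{k_j}(x)$ by
$$\big(\hat\Phi_{pk'}-\hat\Phi_{pk_j}\big)/p.\tag{10}$$
We bound three sources of error. The events used below do not depend on $k$, and fail with total probability $O(\log(B)/B)$ per window.

*From $x$ to $u$.* There is no error when $j=0$. Otherwise apply Chebyshev's inequality along a geometric sequence of ratio $1+1/B$. Except with probability $O(B^3/P)$, the sample contains $(1\pm O(1/B))pm$ of the top $m$ coordinates for all $m\ge P/(2p)$. Hence, for $s$ in the window,
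$$x^*_{\lceil(1+C/B)s\rceil}\le u^*_{\lceil ps\rceil}\le x^*_{\lceil(1-C/B)s\rceil}.$$
Integrate over $s\in(k_j,k']$. By concavity and monotonicity, $\Phi_{\lambda k}$ lies between $\Phi_k$ and $\lambda\Phi_k$. So this error is $O(\Phi_k(x)/B)$.

*From $u$ to $v$.* Let $H=P^7/p$ and $T=T_x(H/2)$. The sampled coordinates of rank at most $H$ fall in distinct buckets, except with probability $1/P$. Every other coordinate has square at most $2T/H$. Their contribution $v'$ to $v$ satisfies
$$\mathbb E\|v'\|_4^4\le2pT^2/H+3p^2T^2/N\le5(pT)^2/P^7.$$
So, except with probability $O(1/P)$, we have $\|v^*-u^*\|_\infty\le\zeta:=2\sqrt{pT/P^3}$. This error is at most $\zeta\min\{k,r\}$ for $r=k_{j+1}=P^2/p$, and $\zeta^2\le4t_r$.

*From $v$ to its sketch.* Except with probability $O(1/B)$, for every power of two $m\ge B/4$, at most $m$ of the top $m/(2p)$ coordinates are sampled. Then $T_v(m)$ is at most the squared length of the contribution to $v$ of the other coordinates. That squared length has mean $pT_x(m/(2p))$. On this event, the variable of Lemma 3.6 with index $r'$ thus has second moment $O(t_r)$, where $r=r'/p$. Its coefficient in the error of (10) is at most $2\min\{k,r\}$.

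Add (10) over the windows with $k_j<k$. Each $r$ occurs in at most $16$ windows, so the resulting estimates of $\Phi_k(x)$ obey (9). Replace them by their least concave nondecreasing majorant on $\{0,\dots,n\}$. This preserves (9), because $\Phi_k(x)$ plus the right side of (9) is concave, nondecreasing and zero at $k=0$. Let $\hat x$ be the sequence of successive differences of the majorant. □

### 3.5 Tails and the Modulus of Concentration

**Lemma 3.8.** *For every symmetric norm $l$ and every $x$,*
$$\sum_{B/8<i\le n}\mathfrak b_i^2(x_i^*)^2\lesssim L\max_{B/16\le k\le n}\mathrm{mc}_k^2\cdot l(x)^2.$$

*Proof.* Fix $k$, and define $q\in\mathbb R^k$ by $q_i=\sqrt{\ln(ek/i)}$. For $g\sim N(0,I_k)$, let $Y=\frac1k\sum_ie^{g_i^2/4}$. Then $Y\ge1$, $\mathbb EY=\sqrt2$, and $(g_i^*)^2\le4\ln(kY/i)\le4Yq_i^2$. By Fact 2.3, $l(q)\gtrsim\sqrt k\,\mathrm M_k$. Since $l(x)\ge l(q)\min_{i\le k}x_i^*/q_i$, some $i\le k$ satisfies
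$$k(x_i^*)^2\lesssim\ln(ek/i)\,l(x)^2/\mathrm M_k^2 .$$
Given $m>B/8$, apply this with $k=\lceil m/2\rceil$. As $\mathfrak b_m\le2\mathfrak b_k$,
$$\sum_{j=i}^m\mathfrak b_j^2(x_j^*)^2\lesssim\big(1+\ln(m/i)\big)\,\mathrm{mc}_k^2\,l(x)^2 .$$
Start from $m=n$, and repeat with $i-1$ in place of $m$ until $m\le B/8$. Each step at least halves $m$, and the logarithms sum to $O(L)$. □

### 3.6 Putting It Together

*Proof of Theorem 3.1.* Use the sketch of Lemma 3.7. Let $Z^2=\sum_rE_r^2/t_r$, summed over the $O(L)$ indices with $t_r>0$. For the other indices $E_r=0$ almost surely. With probability at least $0.99$, (9) holds and $Z^2\lesssim L$. This event does not depend on the norm.

Let $w\in W$ be as in Fact 2.1. Summation by parts and Cauchy–Schwarz give
$$|\langle w,\hat x-x^*\rangle|\le\frac{CL}Bl(x)+\sum_rE_r\Phi_r(w)\le\frac{CL}Bl(x)+Z\Big(\sum_rt_r\Phi_r(w)^2\Big)^{1/2}.$$
By monotonicity of $w$ and Hardy's inequality,
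$$\sum_{r<8i}\frac{\Phi_r(w)^2}r\le2\sum_{s<8i}\Big(\frac{\Phi_s(w)}s\Big)^2\le8\sum_{s<8i}w_s^2\le64\,\mathfrak b_i^2 .$$
Exchanging the order of summation therefore yields
$$\sum_rt_r\Phi_r(w)^2\le\frac{64}B\sum_{B/8<i\le n}\mathfrak b_i^2(x_i^*)^2 .$$
Lemma 3.8 and $\mathrm{mc}_k\ge1$ give the claimed error.

Each counter and each hash seed takes $O(L)$ bits, and there are fewer seeds than counters. For integer inputs, all thresholds and layers are integral, so we may restrict $t$ in (8) to integers without changing the analysis. A coordinate of $\hat x$ is then computed by a constant number of nested loops over polynomial ranges, using $O(\log B)$ additional words. □

*Proof of Theorem 1.1.* Let $B$ be the least power of two above $C\kappa L^2$, for a large constant $C$. If $B>n$, store $x$. Otherwise, every $k\ge B/16$ exceeds $\kappa$, so the definition of $\kappa$ forces $\mathrm{mc}_k\le\epsilon\sqrt\kappa$. By Theorem 3.1, $l(\hat x)$ is a $(1\pm\epsilon)$-approximation, and the space is $O(BL^2\log B)$. □

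## 4 Lower Bound

A *real sketch with $d$ rows* is a random pair consisting of a matrix $A\in\mathbb R^{d\times n}$ and a decoding function, which is applied to $Ay$ on input $y$. Both of our lower bounds are proved for real sketches and then transferred to streams.

### 4.1 From Streams to Real Sketches

The next lemma is a version of the mollified reduction of [JLY26].

**Lemma 4.1.** *Suppose an $s$-bit turnstile algorithm $(1\pm\epsilon)$-approximates a symmetric norm $l$. Then there is a real sketch with $O((s+1)/L)$ rows that, for each $y$ with $\|y\|_2\le n$, estimates $l(y)$ within $\epsilon l(y)+n^{-2}l(e_1)$ with probability at least $0.98$.*

*Proof.* Let $R=n^6$. Draw independent vectors $X_1,\dots,X_R$ from $\mu_0=N(0,n^{24}I)$ and $g$ from $N(0,I)$. Put $U=g-\sum_tX_t$. Feed the algorithm $X_1,\dots,X_R$ and then $n^{10}y+U$, each rounded to an integer vector. With probability $1-o(1)$, the stream has length at most $n^{21}$ and its sum is within $n^6$ of $n^{10}y$ in each coordinate. So the output, divided by $n^{10}$, has the required accuracy with probability at least $0.99-o(1)$.

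Call the random string together with the states after the first $R$ blocks the *transcript*. Given the transcript, the $X_t$ are independent, with some laws $\mu_t$. The expectation of the relative entropy sum $\sum_tD(\mu_t\|\mu_0)$ is the information that the states carry about the blocks, which is at most $Rs$. Let $f$ be the conditional density of $U$. With probability at least $0.995-o(1)$, the sum is at most $200Rs$ and $f$ has mass $o(1)$ outside $[-n^{16},n^{16}]^n$. Fix such a transcript.

*Few frequencies survive.* Let $\hat\mu_t$ be the characteristic function of $\mu_t$, and let $\Xi=\{\xi:\prod_t|\hat\mu_t(\xi)|>e^{-n^2}\}$. Greedily choose $\xi_1,\dots,\xi_d\in\Xi$, each at distance more than $n^{-12}$ from the span of its predecessors. Then all of $\Xi$ is within $n^{-12}$ of their span $V$.

Since $d\le n$, we have $\sum_{t,j}(1-|\hat\mu_t(\xi_j)|)\le n^3$. So some $t$ satisfies
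$$D(\mu_t\|\mu_0)\le400s\quad\text{and}\quad\sum_j\big(1-|\hat\mu_t(\xi_j)|\big)\le3n^{-3}.$$
Consider the event that every $\langle\xi_j,X_t\rangle$ is within $1/n$ of $\arg\hat\mu_t(\xi_j)$ modulo $2\pi$. Under $\mu_t$, Markov's inequality bounds its failure probability by $3n^{-3}/(1-\cos(1/n))=o(1)$. Under $\mu_0$ it has probability at most $(C/n)^d$, because each inner product is Gaussian with variance at least $1$ given the earlier ones. Hence $400s\ge\frac d2\log_2(n/C)-1$, and $d=O((s+1)/L)$.

*Other directions are invisible.* Let $h\perp V$ with $\|h\|_2\le n^{11}$. Fix a Schwartz function $\chi_0$ whose Fourier transform has values in $[0,1]$ and equals $1$ on $[-1,1]$. Put $\chi(u)=\chi_0(u/n)/n$ and $f_1(z)=\int f(z-uh)\chi(u)\,du$. Then $\|f_1(\cdot-h)-f_1\|_1\le\|\chi'\|_1=O(1/n)$.

The Fourier transform of $f-f_1$ is $\hat f(\xi)(1-\hat\chi_0(n\langle\xi,h\rangle))$. It vanishes on $\Xi$, and elsewhere has magnitude at most $e^{-n^2-\|\xi\|_2^2/2}$. Thus $|f-f_1|\le e^{-n^2}$ everywhere. The box $[-2n^{16},2n^{16}]^n$ has volume $e^{O(nL)}$, and both $f$ and $|f_1|$ have mass $o(1)$ outside it. Therefore $\|f-f_1\|_1=o(1)$, and so $\|f(\cdot-h)-f\|_1=o(1)$.

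The sketch samples a transcript and measures the orthogonal projection $\Pi_Vy$, taking $V=\{0\}$ for exceptional transcripts. The decoder samples $U$ from $f$ and finishes the run with $n^{10}\Pi_Vy+U$. By the preceding paragraph, its output is within $o(1)$ in total variation of the output of the true run. □

### 4.2 A Maximizer Hidden in Noise

*Proof of Theorem 1.2.* Fix $k$, work in the first $k$ coordinates, and write $\mathfrak b=\mathfrak b_k$. Let $u$ be a uniformly random signed permutation of a Euclidean unit vector with $l(u)=\mathfrak b$. Let $g\sim N(0,I_k)$ and $F(\rho)=\mathbb E_g\,l(g+\rho u)$. By symmetry, $F$ does not depend on $u$. It is convex, and $\rho\mathfrak b\le F(\rho)\le F(0)+\rho\mathfrak b$.

Take $\rho=2F(0)/\mathfrak b$ and $\Delta=24\epsilon F(0)/\mathfrak b+100$. Then $F(\rho)\le3F(0)$. The average slope of $F$ on $[0,\rho]$ is at least $\mathfrak b/2$, so $F(\rho+\Delta)\ge F(\rho)+\Delta\mathfrak b/2$. Consequently
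$$(1-\epsilon)\big(F(\rho+\Delta)-10\mathfrak b\big)-(1+\epsilon)\big(F(\rho)+10\mathfrak b\big)\ge\Delta\mathfrak b/4-6\epsilon F(0)-20\mathfrak b=5\mathfrak b .$$
By Fact 2.3, the norm of each of $g+\rho u$ and $g+(\rho+\Delta)u$ is within $10\mathfrak b$ of its mean with probability $0.99$. Both vectors have Euclidean length at most $n$ with probability $1-o(1)$, and $l(e_1)\le\mathfrak b$. So the sketch of Lemma 4.1 distinguishes the two inputs with error at most $0.04$.

Fix a matrix with $d$ rows, and let $\Pi$ be the projection onto the row space of its first $k$ columns. Since $\mathbb E\,uu^T=I/k$, the two sketches are at total variation distance at most $\Delta\,\mathbb E\|\Pi u\|_2\le\Delta\sqrt{d/k}$. Therefore
$$d\gtrsim k/\Delta^2\gtrsim\min\{k,\mathrm{mc}_k^2/\epsilon^2\},$$
using $F(0)\lesssim\sqrt k\,\mathrm M_k$. Maximize over $k$ and apply Lemma 4.1. □

## 5 Optimality of the Logarithmic Factors

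We now prove Theorem 1.3. In this section, asymptotic notation may hide dependence on $\gamma$. The constants $\delta$ and $C_1$ are absolute.

### 5.1 A Norm Built from a Code

Let $J=\lfloor\gamma L/100\rfloor$. For a small constant $\delta>0$, greedy constructions give two objects:

- a coloring $\mathrm{col}$ of $\{0,1\}^J$ with at most $2^{J/4}$ colors, in which distinct strings of one color are at Hamming distance at least $\delta J$;
- an encoding $\mathrm{Enc}$ of pairs (color, $q\in\{0,1\}^J$) into $\{0,1\}^{3J}$ with minimum distance at least $\delta J$.

For $\beta,q\in\{0,1\}^J$, form the *word* $c=(\beta,\mathrm{Enc}(\mathrm{col}(\beta),q))\in\{0,1\}^{4J}$. Distinct words are at distance at least $\delta J$. Call $c$ *even* if $\langle\beta,q\rangle$ is even.

Associate with $c$ a vector $u_c$ made of $8J$ consecutive blocks. Block $t$ has $4^t$ entries, each equal to $\alpha_t2^{-t}/\sqrt{20J}$. Here $(\alpha_{2j-1},\alpha_{2j})$ is $(1,2)$ if $c_j=0$ and $(2,1)$ if $c_j=1$. Then $u_c$ is a nonincreasing unit vector with $o(n^{\gamma/4})$ entries, and
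$$\langle u_c,u_{c'}\rangle=1-\frac{\operatorname{dist}(c,c')}{20J}\le1-\frac\delta{20}\qquad(c\ne c').\tag{11}$$
Define
$$\|z\|_{\mathrm w}=\max_{k\in[n]}\frac{\Phi_k(z)}{\sqrt k},\qquad l(z)=\max\Big\{\|z\|_{\mathrm w},\ 2K\max_{c\text{ even}}\big\langle(1,u_c),z^*\big\rangle\Big\}.$$
This is a symmetric norm. On $\mathbb R^k$ it lies between $\|z\|_1/\sqrt k$ and $3K\|z\|_2$, so $\mathrm{mmc}(l)=O(K)$.

### 5.2 The Hard Distribution

The noise vector $Z$ has independent coordinates $Z_i=\sigma_ig_i$, with standard Gaussian $g_i$ and independent random variances. For each integer $t$ with $n^{1-\gamma/4}\le2^t\le n$, we take $\sigma_i^2=2^{-t}$ with probability $2^t/(2n)$. Otherwise $\sigma_i=0$. Note that $\mathbb E\sigma_i^2=\Theta(L/n)$.

**Lemma 5.1.** *With probability $1-o(1)$, we have $\|Z\|_\infty\le Ln^{-1/2+\gamma/8}$ and $\|Z\|_{\mathrm w}\le C_1/2$.*

*Proof.* The first claim is a Gaussian tail bound. It also gives $\Phi_k(Z)=o(\sqrt k)$ for $k\le L^2$. For larger $k$, use $\Phi_k(Z)\le\sqrt k+\sum_i(|Z_i|-k^{-1/2})_+$. As $(u-k^{-1/2})_+\le k^{3/2}u^4$, this sum has mean at most $\sum_t2^t\min\{2^{-t/2},3k^{3/2}4^{-t}\}\le C\sqrt k$. Its variance is at most $L$. Chebyshev's inequality over the powers of two $k\ge L^2$, with monotonicity in $k$, finishes the proof. □

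Set $\epsilon_0=\delta/200$ and $\lambda=\epsilon/\epsilon_0\le1$. Choose $\beta,q$ uniformly, and let $c$ be their word. Give each entry of $(C_1/K)(1,\lambda u_c)$ an independent uniform position in $[n]$ and an independent sign. The input $y$ is the sum of these *planted entries* and $Z$.

Let $y'$ be the sum of $Z$ and the planted entries from blocks $1,\dots,2J$. These are the blocks that encode $\beta$.

**Lemma 5.2.** *If a real sketch with $d$ rows has the guarantee of Lemma 4.1 for $l$, then some fixed $A\in\mathbb R^{d\times n}$ satisfies $I(\beta;Ay')\ge J/2$.*

*Proof.* With probability $1-o(1)$, the planted positions are distinct and the bounds of Lemma 5.1 hold. Then $\|y\|_2\le n$ and $\|y\|_{\mathrm w}\le(\frac12+\sqrt2)C_1<2C_1$. The noise changes the second term of $l$ by $O(Kn^{\gamma/8}\|Z\|_\infty)=o(\epsilon)$. By (11),
$$l(y)\ge2C_1(1+\lambda)-o(\epsilon)\ \text{ if $c$ is even},\qquad l(y)\le2C_1(1+\lambda-10\epsilon)+o(\epsilon)\ \text{ otherwise}.$$
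Also $n^{-2}l(e_1)=o(\epsilon)$. So the sketch finds the parity of $\langle\beta,q\rangle$ with error at most $0.05$. By averaging, fix the matrix, the decoder, and the positions and signs in $y-y'$ so that this remains true.

Given $Ay'$ and $\mathrm{col}(\beta)$, linearity lets us compute $Ay$ for every $q$. With probability at least $0.8$, fewer than a quarter of the resulting parity guesses are wrong. They then determine $\beta$, because distinct linear functions over $\mathbb F_2$ differ on half of their inputs. Fano's inequality gives $I(\beta;Ay')\ge0.8J-1-J/4\ge J/2$. □

### 5.3 The Information in a Small Sketch

Put $\tau=\frac14\ln(\kappa L)$.

**Lemma 5.3.** *There is $c_\gamma>0$ such that $I(\beta;Ay')<J/2$ for every matrix $A$ with $d\le c_\gamma\kappa L^3\tau$ rows.*

We use two known results.

**Fact 5.4** ([CLM+15, Theorem 2])**.** *For $a_1,\dots,a_n\in\mathbb R^d$ and $\eta>0$, there are weights $\omega_i\in[0,1]$, at most $d/\eta$ of them different from $1$, such that $\omega_i^2a_i^T\Gamma^+a_i\le\eta$ for all $i$. Here $\Gamma=\sum_i\omega_i^2a_ia_i^T$ and $\Gamma^+$ is its pseudoinverse.*

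**Fact 5.5** (Matrix Chernoff bound [Tro12])**.** *Suppose a sum of independent positive semidefinite $d\times d$ matrices, each of norm at most $\eta$, has mean $I$. Then the sum dominates $I/2$ with probability at least $1-de^{-1/(8\eta)}$.*

*Proof of Lemma 5.3.* Apply Fact 5.4 to the columns $a_i$ of $A$ with $\eta=n^{-\gamma}$, and put $\tilde a_i=\omega_i(\Gamma^+)^{1/2}a_i$. The matrix $\sum_i\tilde a_i\tilde a_i^T$ is the projection onto the range of $\Gamma$, so
$$\sum_i\|\tilde a_i\|_2^2\le d,\qquad\sum_{i,i'}\langle\tilde a_i,\tilde a_{i'}\rangle^2\le d.\tag{12}$$
The matrices $\sigma_i^2\tilde a_i\tilde a_i^T/\mathbb E\sigma_i^2$ have norm $O(n^{-3\gamma/4})$. By Fact 5.5, with probability $1-o(1)$ over the variances, the conditional covariance of $AZ$ dominates $\bar\sigma^2\Gamma$, where $\bar\sigma^2=\frac12\mathbb E\sigma_i^2$.

The bits of $\beta$ are independent. So $I(\beta;Ay')$ is at most the sum over $j$ of the information about $\beta_j$ given the variances and all planted entries outside blocks $2j-1$ and $2j$. The information about a uniform bit is at most the total variation distance between its two conditional distributions. Up to a total loss of $o(J)$, it therefore suffices to bound these distances with $AZ$ replaced by $N(0,\bar\sigma^2\Gamma)$. Removing independent noise can only increase them.

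Rescale by $(\Gamma^+)^{1/2}/\bar\sigma$, so that the noise becomes a standard Gaussian $G$ on the range of $\Gamma$. An entry of block $t$, at a position $i$ with $\omega_i=1$, now contributes $\pm b\,\tilde a_i$. For either value of its bit,
$$b^2\le n\phi4^{-t},\qquad\phi:=\frac{(C_1\lambda/K)^2}{5Jn\bar\sigma^2}=\Theta\Big(\frac1{\kappa L^2}\Big).$$

Call the entry *exposed* if $\omega_i\ne1$ or $n\phi4^{-t}\|\tilde a_i\|_2^2>\tau$. By (12), the expected number of exposed entries in all blocks is at most
$$n^{\gamma/4}\frac{dn^\gamma}n+\frac1n\sum_i\ \sum_{t:\,4^t<n\phi\|\tilde a_i\|_2^2/\tau}4^t\ \le\ o(1)+\frac{2\phi d}\tau .$$
Delete the exposed entries before rescaling. In each block, the cost in total variation is at most their expected number.

Let $X$ be the contribution of one entry of block $t$ after this deletion, and let $X'$ be an independent copy. Then $X$ is symmetric and $|\langle X,X'\rangle|\le\tau$. Integrating the product of two Gaussian likelihood ratios, and using (12),
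$$\chi^2(G+X\,\|\,G)=\mathbb E\cosh\langle X,X'\rangle-1\le e^\tau\,\mathbb E\langle X,X'\rangle^2\le e^\tau\phi^216^{-t}d .$$
So one entry moves the noise by at most $e^{\tau/2}\phi4^{-t}\sqrt d$ in total variation. The entries are independent and convolution contracts this distance. Hence a whole block moves it by at most $e^{\tau/2}\phi\sqrt d$.

Compare both values of each bit with pure noise, and sum over $j$:
$$I(\beta;Ay')\le\frac{4\phi d}\tau+4Je^{\tau/2}\phi\sqrt d+o(J).$$
The first term is $O(c_\gamma L)$, which is at most $J/4$ for small $c_\gamma$. The second is $O(J(\kappa L)^{-3/8}\sqrt\tau)=o(J)$. □

*Proof of Theorem 1.3.* By Lemmas 5.2 and 5.3, a real sketch for $l$ needs $\Omega(\kappa L^3\log(\kappa L))$ rows. Lemma 4.1 turns this into $\Omega(\kappa L^4\log(\kappa L))$ bits. □

## 6 Applications & Examples

By Theorems 1.1 and 1.2, it suffices to compute $\kappa_\epsilon$. We do so using Fact 2.3.

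### 6.1 The Top-$k$ Norm and Its Dual

In dimension $m\ge k$, the top-$k$ norm has $\mathfrak b_m=\sqrt k$ and Gaussian mean $\Theta(k\sqrt{\ln(em/k)})$. In smaller dimensions it equals $l_1$. Hence
$$\kappa_\epsilon(\Phi_k)=\Theta\Big(\min\Big\{n,\frac n{\epsilon^2k\ln(en/k)}\Big\}\Big).$$

Its dual is $\max\{\|x\|_\infty,\|x\|_1/k\}$, for which
$$\mathrm{mc}_m^2=\Theta\Big(\frac{m+m^2/k^2}{\ln(em)+m^2/k^2}\Big).$$
This is $O(1+k^2/m)$, so $\kappa_\epsilon\lesssim\min\{n,k/\epsilon+1/\epsilon^2\}$. The choices $m=n$ and $m=\min\{n,\lceil k/\epsilon\rceil\}$ attain this bound within a factor $O(\log n)$. Here $\mathrm{mmc}(l)^2/\epsilon^2$ is about $k/\epsilon^2$, which can be polynomially larger than the true complexity.

### 6.2 $Q'$-Norms

A $Q'$-norm $l'$ is the dual of a norm $l(x)=\Psi(x_1^2,\dots,x_n^2)^{1/2}$, where $\Psi$ is a symmetric norm. In dimension $k$, averaging over permutations shows that $\xi=(1,\dots,1)/\sqrt k$ minimizes $l$ on the sphere. By duality it maximizes $l'$ there. Jensen's inequality gives $\mathbb E\,l'(g)\ge l'(\mathbb E|g|)=\sqrt{2k/\pi}\,l'(\xi)$. Thus $\mathrm{mmc}(l')=O(1)$ and $\kappa_\epsilon(l')=\Theta(\min\{n,\epsilon^{-2}\})$.

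## 7 Concluding Remarks

For an individual norm, Theorems 1.1 and 1.2 differ by a factor $O(\log^3n\cdot\log(\kappa\log n))$. Both ends of this range occur, so a constant-factor characterization of each norm would need an invariant other than $\kappa_\epsilon$. We do not know one.

Theorem 1.3 does not cover $\epsilon>\epsilon_0$. It also omits $\kappa=n^{1-o(1)}$, where the bound must eventually give way to the $O(n\log n)$ bits needed to store the vector. Finally, our decoder takes polynomial time, and it is natural to ask whether the same space can be achieved with decoding time nearly linear in the size of the sketch.
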